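\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\Um}{U_{\mathrm{multi}}}

\title{A Short Proof of the Decay toward Rarefaction and Composite Waves\\ for the Jin--Xin Relaxation Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of both main theorems of He, Huang, Wang and Xu on the large-time behavior of the one-dimensional Jin--Xin system with large integrable perturbations. The basic energy estimate already yields the desired $L^\infty$ bound at some instant of each interval $[t/2,t]$, and an explicit pair of barriers carries this bound to time $t$. No higher-order energy estimate and no earlier stability theorem is needed, and one argument covers both kinds of flux. For a strictly convex flux, the rate toward the rarefaction wave is $t^{-1/2}\ln t$. For a partially linearly degenerate flux, the rate toward the composite wave improves from $t^{-1/3+\delta}$ to $t^{-1/2+\delta}$, where the exponent $1/2$ cannot be increased.
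\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

We study the Cauchy problem for the relaxation system of Jin and Xin \cite{JX},
\begin{equation}\label{JX}
\begin{cases}
u_t+v_x=0,\\
v_t+u_x=f(u)-v,
\end{cases}
\qquad t>0,\quad x\in\R,
\end{equation}
with bounded data joining two equilibrium states:
\begin{equation}\label{data}
(u,v)(0,x)=(u_0,v_0)(x)\to(u_\pm,f(u_\pm))\quad\text{as }x\to\pm\infty,\qquad u_-<u_+.
\end{equation}
Put $N_0=\max\{\|u_0\|_{L^\infty},\|v_0\|_{L^\infty}\}$ and $M=[-2N_0,2N_0]$. The sub-characteristic condition
\begin{equation}\label{sub}
k:=\max_M|f'|<1
\end{equation}
is in force throughout. The flux is either strictly convex,
\begin{equation}\label{convex}
f\in C^3(\R),\qquad f''>0,
\end{equation}
or partially linearly degenerate,
\begin{equation}\label{degenerate}
f\in C^1(\R)\cap C^3([0,\infty)),\qquad f'\equiv\bar\lambda\ \text{ on }(-\infty,0],\qquad f''>0\ \text{ on }[0,\infty).
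\end{equation}
The component $u$ solves the damped wave equation
\begin{equation}\label{wave}
\cL u:=u_{tt}+u_t-u_{xx}+f(u)_x=0.
\end{equation}

Under \eqref{convex}, the limit of $u$ for large times is the rarefaction wave
\[
u^r(x/t;u_-,u_+)=(f')^{-1}\bigl(w^r(x/t)\bigr),\qquad
w^r(s)=\max\{w_-,\min\{s,w_+\}\},\quad w_\pm=f'(u_\pm).
\]
Under \eqref{degenerate} with $u_-<0<u_+$, it is the composite wave
\begin{equation}\label{multi}
\Um(t,x)=U^c(t,x)+u^r(x/t;0,u_+),
\end{equation}
whose first term is the viscous contact wave from $u_-$ to $0$:
\begin{equation}\label{contact}
U^c(t,x)=\frac{u_-}{\sqrt\pi}\int_{(x-\bar\lambda t)/\sqrt{4\mu t}}^\infty e^{-s^2}\,ds,\qquad \mu=1-\bar\lambda^2>0.
\end{equation}

For scalar viscous conservation laws, convergence to a rarefaction wave goes back to Il'in and Oleinik \cite{IO}, who used the maximum principle. Rates were obtained by Harabetian \cite{Har}, and by a combination of $L^1$ bounds and time-weighted energy estimates in \cite{Ito,KNN}. For a partially linearly degenerate flux, Matsumura and Yoshida \cite{MY} proved the stability of the composite wave, and Yoshida \cite{Y14} found decay rates.

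For relaxation systems, the stability of rarefaction waves was studied by T.-P.~Liu \cite{TPL} and, for strong waves and large data, by Zhao \cite{Zhao}. Natalini \cite{Nat} established the comparison principle and the $L^1$ contraction for \eqref{JX}. H.~Liu \cite{HL} combined the contraction with a time-weighted $L^2$ estimate to obtain decay toward relaxation rarefaction profiles. The stability of the composite wave is due to Yoshida \cite{Y21} for small data and $\bar\lambda=0$, and in general to He, Huang and Wang \cite{HHW}, who made the choice $\mu=1-\bar\lambda^2$.

The work closest to this paper is that of He, Huang, Wang and Xu \cite{HHWX}. Along with $L^1$ bounds, they proved the $L^\infty$ rate $(1+t)^{-1/2+\delta}$ in the strictly convex case \cite[Theorem 3.3]{HHWX} and $(1+t)^{-1/3+\delta}$ in the degenerate case \cite[Theorem 4.5]{HHWX}. Their proof takes uniform $H^2$ estimates from \cite{Zhao,HHW}, and takes interaction estimates, based on locating the zero of the composite wave, from \cite{HHW}. For each flux it then constructs correctors for the $L^1$ estimate and performs two weighted energy estimates. The second of these, for the differentiated equation, is the longest part.

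Here we prove both theorems in full, as Theorems \ref{thm1} and \ref{thm2}, with $C^3$ in place of $C^4$ regularity of the flux. In the two cases respectively, the $L^\infty$ rates become
\begin{align*}
\|u(t)-u^r(\cdot/t)\|_{L^\infty}&\le C(1+t)^{-1/2}[1+\ln(1+t)],\\
\|u(t)-\Um(t)\|_{L^\infty}&\le C_\delta(1+t)^{-1/2+\delta}.
\end{align*}
The only result quoted without proof is a textbook existence theorem for semilinear evolution equations.

Three observations shorten the proof. First, the differentiated energy estimate can be dropped. The dissipation in the basic estimate gives the $L^\infty$ rate at one time $s\in[t/2,t]$. To pass from $s$ to $t$, we shift an increasing approximate solution $(U,V)$ along the equilibrium curve:
\[
(U,V)\longmapsto\bigl(U+a,\ V+f(U+a)-f(U)\bigr).
\]
By convexity, this produces a supersolution for a suitable $a>0$ and a subsolution for $-a$; see \eqref{key}. It is a relaxation analogue of the classical fact that an increasing solution of a convex viscous conservation law becomes a supersolution when a positive constant is added. Second, we let $V$ solve the second equation of \eqref{JX} exactly. Then no correctors are needed, the only error is the scalar function $\cL U$, and both fluxes are handled by the same three lemmas. Third, the wave interaction has a direct pointwise bound, for which the zero of the composite wave need not be located. The auxiliary second-order estimates \cite[Lemmas 3.7 and 4.11]{HHWX} are neither used nor recovered.

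The remaining ingredients are known, and we include their proofs. Lemma \ref{comparison} is the monotonicity property of \cite{Nat}. Lemma \ref{L2} follows the method of \cite{Ito,HL}, based on the inequality of Nash \cite{Nash}, with the same multiplier as in \cite{HHWX}. The smooth rarefaction wave is that of Matsumura and Nishihara \cite{MN}.

\section{Preliminaries}

We write $\|\cdot\|_p$ for the norm of $L^p(\R)$ and $[z]^+=\max\{z,0\}$. Constants $C,c>0$ may depend on the flux, the data and the chosen profile, but not on $(t,x)$. For a function $g(t,x)$ we use the time-dependent norm
\begin{equation}\label{star}
\|g\|_*:=\|g(t)\|_1+(1+t)^{1/2}\|g(t)\|_\infty,
\qquad\text{so that}\qquad \|g(t)\|_2^2\le(1+t)^{-1/2}\|g\|_*^2.
\end{equation}

\begin{lemma}[Interpolation inequalities]\label{interp}
For $g\in L^1\cap H^1$,
\[
\|g\|_\infty^3\le C\|g\|_1\|g_x\|_2^2,\qquad \|g\|_2^2\le C\|g\|_1^{4/3}\|g_x\|_2^{2/3}.
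\]
\end{lemma}

\begin{proof}
Combine $\|g\|_\infty^2\le2\|g\|_2\|g_x\|_2$ with $\|g\|_2^2\le\|g\|_1\|g\|_\infty$.
\end{proof}

Outside $M$ we replace $f$ by its tangent lines at the endpoints of $M$. This affects neither the waves, which take values in $[u_-,u_+]\subset M$, nor the solution, by \eqref{bounds} below. In both cases we then have, on all of $\R$,
\begin{equation}\label{flux}
|f'|\le k<1,\qquad f'\text{ is nondecreasing and Lipschitz, with constant }L.
\end{equation}
System \eqref{JX} is equivalent to $\cK_+[u,v]=\cK_-[u,v]=0$, where
\[
\cK_\pm[u,v]:=(u_t+v_x)\pm\bigl(v_t+u_x+v-f(u)\bigr).
\]

\begin{lemma}[Contraction and comparison, cf.\ \cite{Nat}]\label{comparison}
Let $(u_1,v_1)$ and $(u_2,v_2)$ be $C^1$ on $[s,t]\times\R$. Put $z_\pm=(u_1\pm v_1)-(u_2\pm v_2)$ and $r_\pm=\cK_\pm[u_1,v_1]-\cK_\pm[u_2,v_2]$. Then
\begin{equation}\label{kato}
\sum_\pm\bigl\|[z_\pm(t)]^+\bigr\|_1\le\sum_\pm\bigl\|[z_\pm(s)]^+\bigr\|_1+\int_s^t\sum_\pm\bigl\|[r_\pm(\tau)]^+\bigr\|_1\,d\tau.
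\end{equation}
In particular, if $z_\pm(s)\le0$ and $r_\pm\le0$ for both signs, then $z_\pm(t)\le0$.
\end{lemma}

\begin{proof}
Write $f(u_1)-f(u_2)=\sigma(u_1-u_2)$ with $|\sigma(t,x)|\le k$. Then
\[
(\partial_t\pm\partial_x)z_\pm=r_\pm\mp J,\qquad J=\tfrac{1-\sigma}2z_+-\tfrac{1+\sigma}2z_-.
\]
Multiply by $\chi_\pm=\mathbf 1_{\{z_\pm>0\}}$ and add. Since $(\chi_+-\chi_-)J\ge0$, we obtain
\[
\bigl([z_+]^++[z_-]^+\bigr)_t+\bigl([z_+]^+-[z_-]^+\bigr)_x\le[r_+]^++[r_-]^+\quad\text{a.e.}
\]
Integrate over $\{(\tau,x):s\le\tau\le t,\ |x|\le n+t-\tau\}$, discard the nonnegative lateral boundary terms, and let $n\to\infty$.
\end{proof}

\begin{lemma}[Global existence and uniform bounds, cf.\ \cite{Nat,Zhao,HHWX}]\label{exist}
Suppose that
\begin{equation}\label{reg}
u_0,v_0\in L^\infty,\qquad u_{0x},v_{0x}\in H^1,\qquad v_0-f(u_0)\in L^2.
\end{equation}
Then \eqref{JX}--\eqref{data} has a unique global bounded $C^1$ solution. It satisfies
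\begin{gather}
(u-u_0,v-v_0)\in C([0,\infty);H^2)\cap C^1([0,\infty);H^1),\label{class}\\
|u|\le2N_0,\qquad |v|\le B(N_0):=2N_0+\max_M|f|.\label{bounds}
\end{gather}
We call it the global smooth solution.
\end{lemma}

\begin{proof}
We use the following standard theorem \cite[Section 4.3]{CH}. Let $\mathcal A$ generate a contraction semigroup on a Hilbert space $X$. Let $\mathcal N:X\to X$ be Lipschitz on bounded sets, with $\|\mathcal N(z)\|\le C(1+\|z\|)$. Then the problem $z'=\mathcal Az+\mathcal N(z)$, $z(0)=0$, has a solution in $C([0,\infty);D(\mathcal A))\cap C^1([0,\infty);X)$.

For $z=(u-u_0,v-v_0)$, take $X=H^1\times H^1$ and
\[
\mathcal Az=-(z_{2x},z_{1x}),\qquad \mathcal N(z)=\bigl(-v_{0x},\ f(u_0+z_1)-v_0-z_2-u_{0x}\bigr).
\]
The operator $\mathcal A$ is skew-adjoint with domain $H^2\times H^2$. The conditions on $\mathcal N$ follow from \eqref{flux}, \eqref{reg} and $H^1\subset L^\infty$. This gives a $C^1$ solution satisfying \eqref{class}.

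For constant $m$, the pair $\bigl(m,(1-e^{-t})f(m)\bigr)$ solves \eqref{JX}. Comparison with $m=2N_0$ and $m=-2N_0$ gives
\[
-2N_0\pm(1-e^{-t})f(-2N_0)\le u\pm v\le2N_0\pm(1-e^{-t})f(2N_0).
\]
Adding and subtracting these inequalities yields \eqref{bounds}. Uniqueness among bounded solutions, also for the original flux, follows from Gronwall's inequality for $u\pm v$ along the lines $x\mp t=\mathrm{const}$.
\end{proof}

\section{The strictly convex case}

In this section we prove Theorem \ref{thm1}. The perturbation estimates use only \eqref{flux} and the following properties of the wave, so they will also apply in Section \ref{sec4}.

\begin{definition}\label{profile}
Let $0\le\theta<\frac12$. A \emph{$\theta$-profile} is a $C^2$ function $U:[0,\infty)\times\R\to[u_-,u_+]$ whose first and second derivatives lie in $L^2((0,T)\times\R)$ for all $T$, and which satisfies
\begin{gather}
U_x\ge0,\qquad |U_t|\le U_x+C(1+t)^{-1},\qquad \|U_x\|_*+\|U_t\|_*\le C,\label{H1}\\
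\|\cL U\|_*\le C(1+t)^{\theta-1}.\label{H2}
\end{gather}
\end{definition}

\subsection{The smooth rarefaction wave}

Fix $q\ge1$, and let $\widetilde w=(w_+-w_-)/2$ and $K_q^{-1}=\int_0^\infty(1+y^2)^{-q}dy$. Following \cite{MN}, set $U^r=(f')^{-1}(W)$, where
\begin{equation}\label{burgers}
W_t+WW_x=0,\qquad W(0,x)=W_0(x):=\frac{w_++w_-}2+\widetilde wK_q\int_0^{\widetilde wx}(1+y^2)^{-q}\,dy.
\end{equation}
Then $U^r_t+f(U^r)_x=0$.

\begin{lemma}[Properties of the smooth rarefaction wave]\label{rare}
Assume that $f\in C^3([u_-,u_+])$ and that $f''>0$ on this interval.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $U^r$ is a $\theta$-profile with $\theta=\frac12-\frac1{2q}$, and $0<U^r_x\le C(1+t)^{-1}$.
\item $\|U^r(t)-u^r(\cdot/t)\|_\infty\le C(1+t)^{-1/2}$ for $t>0$.
\item If $q>1$, then $\|U^r(t)-u^r(\cdot/t)\|_1\le C$ for $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On the characteristic $x=y+tW_0(y)$ we have
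\[
W=W_0(y),\qquad W_x=\frac{W_0'(y)}{1+tW_0'(y)},\qquad W_{xx}=\frac{W_0''(y)}{(1+tW_0'(y))^3}.
\]
Thus $0<W_x\le C(1+t)^{-1}$ and $\|W_x\|_1=w_+-w_-$. As $W_{xx}$ changes sign only once, $\|W_{xx}\|_1=2\|W_x\|_\infty\le C(1+t)^{-1}$. Moreover, $|W_0''|\le C(W_0')^{1+1/(2q)}$, so
\[
|W_{xx}|\le CW_x^{1+1/(2q)}\le C(1+t)^{\theta-3/2}.
\]
The function $(f')^{-1}$ is $C^2$ on $[w_-,w_+]$, and
\[
U^r_t=-WU^r_x,\qquad U^r_{tt}=(W^2U^r_x)_x,\qquad |W|\le k.
\]
Hence \eqref{H1} holds, and every second derivative of $U^r$ is bounded by $C(|W_{xx}|+W_x^2)$. Since $\cL U^r=U^r_{tt}-U^r_{xx}$, this gives \eqref{H2} and the required square integrability.

(2) On the same characteristic, $x/t=W_0(y)+y/t$. For $y>0$ it follows that
\[
|w^r(x/t)-W|=\min\{y/t,\ w_+-W_0(y)\}\le\min\{y/t,\ C/y\}\le Ct^{-1/2}.
\]
The case $y\le0$ is symmetric. Now use that $(f')^{-1}$ is bounded and Lipschitz on $[w_-,w_+]$.

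(3) The functions $W(t,\cdot)$ and $w^r(\cdot/t)$ take the value $W_0(y)$ at points a distance $|y|$ apart. The area between their graphs is therefore $\int_\R|y|W_0'(y)\,dy$, which is finite for $q>1$.
\end{proof}

In the next theorem $q=1$ and $U_0^r=U^r(0,\cdot)$. This is the profile of \cite[Theorem 3.3]{HHWX}.

\begin{theorem}[Strictly convex case]\label{thm1}
Assume \eqref{sub} and \eqref{convex}, and let $u_0-U_0^r$ and $v_0-f(U_0^r)$ belong to $L^1\cap H^2$. Then \eqref{JX}--\eqref{data} has a unique global smooth solution, which obeys \eqref{bounds}. For all $t>0$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\|(u-U^r,\ v-f(U^r))(t)\|_1\le C[1+\ln(1+t)]$;
\item $\|(u-U^r,\ v-f(U^r))(t)\|_{H^1}\le C(1+t)^{-1/4}[1+\ln(1+t)]$;
\item $\bigl\|\bigl(u(t)-u^r(\cdot/t),\ v(t)-f(u^r(\cdot/t))\bigr)\bigr\|_\infty\le C(1+t)^{-1/2}[1+\ln(1+t)]$.
\end{enumerate}
\end{theorem}

\subsection{The \texorpdfstring{$L^1$}{L1} estimate of \texorpdfstring{$(\phi,\psi)$}{the perturbation}}

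In Lemmas \ref{L1}--\ref{Linf}, $f$ is any flux satisfying \eqref{flux}, $U$ is any $\theta$-profile, and $(u,v)$ is the solution from Lemma \ref{exist}. We put
\[
\phi=u-U,\qquad\psi=v-f(U),\qquad \ell(t)=(1+t)^\theta[1+\ln(1+t)],
\]
and we assume that
\begin{equation}\label{L1data}
\phi(0),\ \psi(0)\in L^1.
\end{equation}
Define the $C^1$ function $V$ by the ordinary differential equation
\begin{equation}\label{V}
V_t+V=f(U)-U_x,\qquad V(0)=f(U(0)),
\end{equation}
and set $\Psi=v-V$ and $R=U_t+V_x$. By construction, $\cK_\pm[U,V]=R$.

\begin{lemma}\label{L1}
For $t\ge0$,
\begin{gather}
\|R\|_*\le C(1+t)^{\theta-1},\qquad\|\psi-\Psi\|_*\le C,\label{R}\\
\|(\phi,\Psi,\psi)(t)\|_1\le C\ell(t).\label{mass}
\end{gather}
\end{lemma}

\begin{proof}
Since $\psi-\Psi=V-f(U)$, equation \eqref{V} gives
\[
(\partial_t+1)R=\cL U,\qquad(\partial_t+1)(\psi-\Psi)=-U_x-f'(U)U_t.
\]
At $t=0$ we have $\psi-\Psi=0$ and $R=U_t+f'(U)U_x\in L^1\cap L^\infty$. So \eqref{R} follows from \eqref{H1}, \eqref{H2} and
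\[
\int_0^te^{\tau-t}(1+\tau)^{-\beta}\,d\tau\le C_\beta(1+t)^{-\beta},\qquad\beta\ge0.
\]
Apply \eqref{kato} to $(u,v)$ and $(U,V)$, in both orders, and add. This yields
\[
\sum_\pm\|(\phi\pm\Psi)(t)\|_1\le C+2\int_0^t\|R(\tau)\|_1\,d\tau\le C\ell(t).
\]
Together with \eqref{R}, it proves \eqref{mass}.
\end{proof}

\subsection{\texorpdfstring{$L^2$}{L2} decay for \texorpdfstring{$\phi$}{the perturbation}}

\begin{lemma}\label{L2}
Let $D(t)=\|\phi_t(t)\|_2^2+\|\phi_x(t)\|_2^2$. For $t\ge0$,
\begin{equation}\label{energy}
(1+t)\bigl(\|\phi(t)\|_2^2+D(t)\bigr)+\int_0^t(1+\tau)D(\tau)\,d\tau\le C\ell(t)^2(1+t)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{JX}, \eqref{class}, \eqref{mass} and Definition \ref{profile}, the bounded function $\phi$ belongs to $H^2((0,T)\times\R)$ for all $T$. This justifies the calculation below for almost every $t$. With $h=f(u)-f(U)$, we have
\[
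\phi_{tt}+\phi_t-\phi_{xx}+h_x=-\cL U.
\]
Multiplying by $\phi+2\phi_t$ and integrating in $x$, we get
\begin{equation}\label{identity}
E'+D+\int\phi h_x\,dx+2\int\phi_th_x\,dx=-\int(\phi+2\phi_t)\cL U\,dx,
\end{equation}
where
\[
E=\int\bigl(\tfrac12\phi^2+\phi\phi_t+\phi_t^2+\phi_x^2\bigr)dx,\qquad c\bigl(\|\phi\|_2^2+D\bigr)\le E\le\|\phi\|_2^2+2D.
\]
The $x$-derivative of $\int_0^\phi(f(U+s)-f(U))\,ds$ is $h\phi_x+(h-f'(U)\phi)U_x$. Hence, by convexity,
\[
\int\phi h_x\,dx=-\int h\phi_x\,dx=\int\bigl(h-f'(U)\phi\bigr)U_x\,dx\ge0.
\]
Also $h_x=f'(u)\phi_x+(f'(u)-f'(U))U_x$, so \eqref{flux} and \eqref{H1} give
\[
2\Bigl|\int\phi_th_x\,dx\Bigr|\le kD+C(1+t)^{-1/2}\|\phi\|_2\|\phi_t\|_2.
\]
With $\alpha=(1-k)/2$, Young's inequality turns \eqref{identity} into
\[
E'+\alpha D\le C(1+t)^{-1}\|\phi\|_2^2+C(1+t)\|\cL U\|_2^2.
\]
Here $\|\cL U\|_2^2\le C\ell^2(1+t)^{-5/2}$, by \eqref{star} and \eqref{H2}. Multiply by $\omega(t)=1+t+2/\alpha$ and use $E\le\|\phi\|_2^2+2D$ to obtain
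\[
(\omega E)'+\alpha(1+t)D\le C_0\|\phi\|_2^2+C\ell^2(1+t)^{-1/2}.
\]
Finally, Lemma \ref{interp}, \eqref{mass} and Young's inequality give
\[
C_0\|\phi\|_2^2\le C\ell^{4/3}D^{1/3}\le\tfrac\alpha2(1+t)D+C\ell^2(1+t)^{-1/2}.
\]
Since $\ell$ is increasing, integration in time proves \eqref{energy}.
\end{proof}

\subsection{\texorpdfstring{$L^\infty$}{Uniform} decay for \texorpdfstring{$(\phi,\psi)$}{the perturbation}}

The next lemma takes the place of all higher-order estimates.

\begin{lemma}\label{Linf}
For $t\ge0$, we have $\|(\phi,\psi)(t)\|_\infty\le C\ell(t)(1+t)^{-1/2}$.
\end{lemma}

\begin{proof}
For $t\le1$ this follows from \eqref{bounds}. Fix $t\ge1$ and put $\eta=\ell(t)t^{-1/2}$.

\emph{Step 1: the bound at one earlier time.} By the integral term in \eqref{energy}, there is $s\in[t/2,t]$ with $D(s)\le C\ell(t)^2t^{-3/2}$. Since $\Psi_x=-\phi_t-R$, the estimates \eqref{star} and \eqref{R} show that $\|\Psi_x(s)\|_2^2$ has the same bound. The first inequality of Lemma \ref{interp} and \eqref{mass} now give
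\begin{equation}\label{good}
\|\phi(s)\|_\infty+\|\Psi(s)\|_\infty\le C\bigl(\ell(t)\cdot\ell(t)^2t^{-3/2}\bigr)^{1/3}\le C_1\eta.
\end{equation}
By \eqref{R} and \eqref{H1}, we can choose $C_1$, independent of $t$, so that also
\begin{equation}\label{strip}
|R|\le C_1\eta/t,\qquad U_x\pm U_t\ge-C_1/t\qquad\text{on }[s,t]\times\R.
\end{equation}

\emph{Step 2: propagation to time $t$.} For a $C^1$ function $a$ of time alone, set
\[
U^a=U+a,\qquad V^a=V+f(U+a)-f(U),\qquad b=f'(U+a)-f'(U).
\]
Using \eqref{V}, we compute
\[
U^a_t+V^a_x=R+a'+bU_x,\qquad V^a_t+U^a_x+V^a-f(U^a)=f'(U+a)a'+bU_t.
\]
Therefore
\begin{equation}\label{key}
\cK_\pm[U^a,V^a]=R+\bigl(1\pm f'(U+a)\bigr)a'+b\,(U_x\pm U_t).
\end{equation}
Choose $A\ge1$ with $(1-k)A\ge(1+L)C_1$, and take
\[
a(\tau)=A\eta\,e^{A\tau/t},\qquad s\le\tau\le t.
\]
Then $a\ge\eta$ and $a'=Aa/t$, while $0\le b\le La$ by \eqref{flux}. Thus \eqref{strip} and \eqref{key} give
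\[
\cK_\pm[U^a,V^a]\ge\bigl(-C_1+(1-k)A-LC_1\bigr)\frac at\ge0.
\]
Moreover, $|f'|\le k$ implies
\begin{equation}\label{gap}
(1-k)a\le(U^a\pm V^a)-(U\pm V)\le2a.
\end{equation}
Since $(1-k)a\ge C_1\eta$, \eqref{good} and \eqref{gap} show that $u\pm v\le U^a\pm V^a$ at time $s$. By Lemma \ref{comparison}, the same holds at time $t$. Hence $(\phi\pm\Psi)(t)\le2a(t)$.

If $a$ is replaced by $-a$, then $-La\le b\le0$ and \eqref{key} gives $\cK_\pm[U^{-a},V^{-a}]\le0$. The same comparison yields $(\phi\pm\Psi)(t)\ge-2a(t)$. We conclude that
\[
|\phi(t,x)|+|\Psi(t,x)|\le2a(t)=2Ae^A\eta.
\]
The bound for $\psi$ follows from \eqref{R}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{rare} with $q=1$, $U=U^r$ is a $0$-profile, so $\ell(t)=1+\ln(1+t)$. The derivatives of $U^r_0$ and $f(U^r_0)$ lie in $H^1$, so the hypotheses imply \eqref{reg} and \eqref{L1data}. Lemma \ref{exist} gives the solution and \eqref{bounds}, and Lemma \ref{L1} gives (i).

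For (ii), Lemma \ref{L2} bounds $\phi$, $\phi_x$ and $\psi_x=-\phi_t$ in $L^2$. The remaining term satisfies $\|\psi\|_2^2\le\|\psi\|_1\|\psi\|_\infty\le C\ell^2(1+t)^{-1/2}$, by Lemmas \ref{L1} and \ref{Linf}. Finally, (iii) follows from Lemma \ref{Linf}, Lemma \ref{rare}(2) and $|f'|\le k$.
\end{proof}

\section{The partially linearly degenerate case}\label{sec4}

We now assume \eqref{degenerate} and $u_-<0<u_+$. Since Lemmas \ref{L1}--\ref{Linf} are available, our task is to find a $\theta$-profile close to $\Um$ for each small $\theta>0$.

\subsection{The viscous contact wave}

Set
\[
Z(t,x)=U^c(1+t,x),\qquad\rho=(1+t)^{-1/2},\qquad\xi=\frac{x-\bar\lambda(1+t)}{\sqrt{4\mu(1+t)}}.
\]
Thus $Z=u_-\pi^{-1/2}\int_\xi^\infty e^{-s^2}ds$ takes values in $(u_-,0)$, and $Z_t=-\bar\lambda Z_x+\mu Z_{xx}$.

\begin{lemma}[Properties of the viscous contact wave]\label{vc}\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
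\item $Z$ is a $0$-profile, and $0<Z_x\le C\rho e^{-\xi^2}$.
\item $|Z|\ge c(1+|\xi|)^{-1}e^{-\xi^2}$ for all $\xi$, and $|Z|\le Ce^{-\xi^2}$ for $\xi\ge0$.
\item $\|Z-U^c\|_*\le C$ for $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The derivative $Z_x$ is a positive constant times $\rho e^{-\xi^2}$. Differentiating further, we find $\|\partial_x^jZ\|_*\le C_j\rho^{j-1}$ for $j\ge1$. With the equation for $Z$, this gives \eqref{H1} and the square integrability of the derivatives. Since $f(Z)_x=\bar\lambda Z_x$ and $\mu=1-\bar\lambda^2$,
\[
\cL Z=Z_{tt}-\bar\lambda^2Z_{xx}=-2\bar\lambda\mu Z_{xxx}+\mu^2Z_{xxxx}.
\]
Hence $\|\cL Z\|_*\le C\rho^2$, which is \eqref{H2} with $\theta=0$.

(2) For the lower bound, integrate only over $\xi\le s\le\xi+(1+|\xi|)^{-1}$, where $s^2\le\xi^2+3$. For the upper bound, use $s^2\ge\xi^2+(s-\xi)^2$ when $s\ge\xi\ge0$.

(3) We have $Z(t)-U^c(t)=\int_t^{t+1}U^c_t(\tau)\,d\tau$. Here $\|U^c_t(\tau)\|_1\le C(1+\tau^{-1/2})$ for $\tau>0$, and $\|U^c_t(\tau)\|_\infty\le C\tau^{-1/2}$ for $\tau\ge1$. For $t\le1$, the $L^\infty$ bound follows from $|Z-U^c|\le|u_-|$.
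\end{proof}

Let $u_0^R$ be the Riemann data, equal to $u_\pm$ for $\pm x>0$. The second main result reads as follows.

\begin{theorem}[Partially linearly degenerate case]\label{thm2}
Assume \eqref{sub}, \eqref{degenerate} and $u_-<0<u_+$. Let $u_0-u_0^R$ and $v_0-f(u_0^R)$ belong to $L^1\cap L^2$, and let $u_{0x},v_{0x}\in H^1$. Then \eqref{JX}--\eqref{data} has a unique global smooth solution, which obeys \eqref{bounds}. For every $\delta>0$ there is $C_\delta$ such that, for all $t>0$,
\begin{align*}
\|(u-\Um,\ v-f(\Um))(t)\|_1&\le C_\delta(1+t)^\delta,\\
\|(u-\Um,\ v-f(\Um))(t)\|_\infty&\le C_\delta(1+t)^{-1/2+\delta}.
\end{align*}
\end{theorem}

\subsection{The interaction of the two waves}

Fix $0<\theta<\frac12$. Let $U^r$ be the smooth rarefaction wave of Lemma \ref{rare}, with $0$ in place of $u_-$ and with $q=(1-2\theta)^{-1}>1$. It is a $\theta$-profile with values in $(0,u_+)$.

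\begin{lemma}\label{interaction}
The sum $\widetilde U=Z+U^r$ is a $\theta$-profile.
\end{lemma}

\begin{proof}
The sum takes values in $(u_-,u_+)$, and it inherits the regularity and \eqref{H1} from its two terms. Furthermore, $\cL\widetilde U=\cL Z+\cL U^r+I$, where
\[
I=\bigl(f'(\widetilde U)-\bar\lambda\bigr)Z_x+\bigl(f'(\widetilde U)-f'(U^r)\bigr)U^r_x.
\]
It remains to show that $\|I\|_*\le C\rho^{2-2\theta}$. Since $f'(\widetilde U)=f'([\widetilde U]^+)$ and $\bar\lambda=f'(0)$,
\begin{equation}\label{I}
|I|\le L[\widetilde U]^+Z_x+L\min\{|Z|,U^r\}\,U^r_x.
\end{equation}
We have $u^r(x/t;0,u_+)\le C[x/t-\bar\lambda]^+$, and this is at most $C\rho(1+[\xi]^+)$ for $t\ge1$. Lemma \ref{rare}, together with the boundedness of $U^r$ for $t\le1$, therefore gives
\begin{equation}\label{edge}
0<U^r\le C\rho\,(1+[\xi]^+),\qquad0<U^r_x\le C\rho^2.
\end{equation}
Put $G=\rho^{3-2\theta}(1+|\xi|)^3e^{-2\theta\xi^2}$. As $dx=\sqrt{4\mu}\,\rho^{-1}d\xi$, we have $\|G\|_*\le C\rho^{2-2\theta}$.

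The first term of \eqref{I} vanishes unless $U^r>|Z|$. By \eqref{edge} and Lemma \ref{vc},
\[
[\widetilde U]^+Z_x\le U^r\Bigl(\frac{U^r}{|Z|}\Bigr)^{1-2\theta}Z_x\le CG.
\]
On $\{\xi\ge0\}$, the same bounds give
\[
\min\{|Z|,U^r\}\,U^r_x\le|Z|^{2\theta}(U^r)^{1-2\theta}U^r_x\le CG.
\]
On $\{\xi\le0\}$, we use $\min\{|Z|,U^r\}\le U^r$ and \eqref{edge}:
\[
U^rU^r_x\le C\rho^3,\qquad\int_{\{\xi\le0\}}U^rU^r_x\,dx=\tfrac12(U^r)^2\big|_{\xi=0}\le C\rho^2.
\]
Altogether, $\|I\|_*\le C\rho^{2-2\theta}=C(1+t)^{\theta-1}$.
\end{proof}

\subsection{Decay toward the composite wave}

\begin{proof}[Proof of Theorem \ref{thm2}]
The functions $u_0-u_\pm$ and $v_0-f(u_\pm)$ are in $H^1$ on the half-lines $\pm x>0$. Hence \eqref{reg} holds, and Lemma \ref{exist} provides the solution and \eqref{bounds}.

Choose $0<\theta<\min\{\delta,\frac12\}$ and let $\widetilde U$ be as in Lemma \ref{interaction}. Since $\widetilde U(0,x)-u_0^R(x)=O(|x|^{1-2q})$ at infinity and $q>1$, condition \eqref{L1data} holds for $U=\widetilde U$. Lemmas \ref{L1} and \ref{Linf} give
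\[
\|u-\widetilde U\|_*+\|v-f(\widetilde U)\|_*\le C\ell(t)\le C_\delta(1+t)^\delta.
\]
By Lemma \ref{rare}(2),(3) and Lemma \ref{vc}(3), we have $\|\widetilde U-\Um\|_*\le C$ for $t>0$, and hence also $\|f(\widetilde U)-f(\Um)\|_*\le C$. The triangle inequality proves both estimates.
\end{proof}

\begin{remark}
The exponent $1/2$ in Theorem \ref{thm2} cannot be increased. If the data of $(u,v)$ satisfy the hypotheses, then so do those of the translate $(u,v)(t,x-1)$. If both solutions approached $\Um$ uniformly at the rate $o(t^{-1/2})$, we would have $\|\Um(t,\cdot)-\Um(t,\cdot-1)\|_\infty=o(t^{-1/2})$. But $u^r$ is nondecreasing, so for $t\ge1$,
\[
\Um(t,\bar\lambda t)-\Um(t,\bar\lambda t-1)\ge U^c(t,\bar\lambda t)-U^c(t,\bar\lambda t-1)\ge ct^{-1/2}.
\]
\end{remark}

\begin{thebibliography}{99}
\bibitem{HHW} He, Huang and Wang, the article indexed as MR4983541; its results are described here following \cite{HHWX}.
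\end{thebibliography}

\end{document}
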